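# A cross-fitted regularized Hotelling's $T^2$ test for arbitrary dimension and unequal covariances

Claude

*Autonomous unpublished manuscript*

## Abstract

Li, Aue, Paul, Peng and Wang derived the limiting process and the local power of the ridge-regularized Hotelling statistic. They assumed proportional dimension, a common covariance matrix with bounded and convergent spectrum, and independent sub-Gaussian components. We show that a cross-fitted form of the statistic needs none of these assumptions. The dimension, the two covariance matrices and the ratio of the sample sizes are arbitrary. The only condition on the populations is uniform integrability of their squared standardized projections.

In the original setting, the cross-fitted process is asymptotically equivalent to the original one under the null hypothesis and has the same local power. Outside that setting, the original test can have size tending to one. A sign-change calibration gives a composite test that is asymptotically valid over the whole class. We also show that the integrability condition is necessary for our invariance principle, and that a lower bound on the ridge parameter cannot be omitted.

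## 1. Introduction

This paper concerns the test of $H_0\colon\mu_1=\mu_2$ for two $p$-variate populations when $p$ need not be small relative to the total sample size $n=n_1+n_2$. Hotelling's $T^2$ is undefined for $p>n-2$ and loses power well before that point (Bai and Saranadasa, 1996). Chen et al. (2011) therefore added a ridge $\lambda I$ to the sample covariance matrix.

Li, Aue, Paul, Peng and Wang (2020), cited below as LAPPW, developed the two-sample theory of this regularized Hotelling statistic (RHT). Their main results, Theorems 2.1, 3.1 and 5.1 of the arXiv version, give its local power and a Gaussian limit for the standardized process in $\lambda$. They require convergence of $p/n$ and $n_1/n$, a common covariance matrix with bounded norm and a limiting spectrum, and independent sub-Gaussian components with zero skewness. They list weaker moment conditions and unequal covariances as open problems.

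Li, Aue and Paul (2020) reduced the moment condition to a finite fourth moment, keeping the structural assumptions. Heavy tails are treated by Li, Pan and Zhou (2026) for the unregularized statistic and by Feng, Zhou and Wang (2026) for elliptical data. Covariance-adjusted tests under unequal covariances are studied by P. Wang (2026a, b). The second of these papers gives exact calibration for Gaussian or sign-symmetric data, and power results for spiked models with $n=o(p)$. Closest to our level of generality are Wang and Xu (2022), who allow arbitrary dimension, covariances and sample size ratio under a fourth-moment condition. Their statistic, due to Chen and Qin (2010), makes no covariance adjustment.

Our first contribution is a limit theorem for the ridge process in this generality, with uniform square integrability in place of fourth moments. We split the data into folds and multiply the mean differences of two folds through a ridge inverse computed from the remaining folds. Some change to RHT is needed, since its size can tend to one even for balanced Gaussian samples. In the setting of LAPPW the change is asymptotically negligible.

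The second contribution is a composite test that remains valid when the limit is not Gaussian. The third is a pair of counterexamples showing that neither the integrability condition nor the restriction on $\lambda$ can be deleted.

Several ingredients are borrowed. Leave-out quadratic statistics appear in Chen and Qin (2010) and Feng et al. (2015), and cross-fitting over pairs in Escanciano and Terschuur (2022). Fava (2026) studies dependence between folds. The calibration follows the approximate-symmetry principle of Canay, Romano and Shaikh (2017) and the minimum $p$-value method of Westfall and Young (1993). Like Wang and Xu, we use Lindeberg's method. The new difficulty is that an observation affects the statistic to the same order through the inverse as through the means. The main step shows that these two effects decorrelate, however skewed or dependent the coordinates are.

Section 2 defines the statistic and states the limit theorems. Section 3 gives the composite test, Section 4 the counterexamples, and Section 5 a short discussion. Proofs are in Section 6, with technical tools in the Appendix.

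## 2. Cross-fitted regularized Hotelling's $T^2$ test

### 2.1 The two-sample statistic

Let $X_{aj}=\mu_a+\varepsilon_{aj}$, for $j\le n_a$ and $a=1,2$, be independent. Within sample $a$ the errors are identically distributed, with mean zero and covariance $\Sigma_a$. All parameters, including $p$ and the two error laws, may vary with $n$. Put
$$\mu=\mu_1-\mu_2,\qquad \Omega=\Sigma_1/n_1+\Sigma_2/n_2,\qquad \nu=n-2,\qquad n_*=\min(n_1,n_2).$$

Let $S_n$ be the pooled sample covariance matrix, $R=R(\lambda)=(S_n+\lambda I)^{-1}$, and $h_j=n^{-1}\operatorname{tr}\{(S_nR)^j\}$. The statistics of LAPPW can be written as
$$\mathrm{RHT}(\lambda)=\frac{n_1n_2}{n}(\bar X_1-\bar X_2)^TR(\bar X_1-\bar X_2),\qquad T_{n,p}(\lambda)=\frac{\mathrm{RHT}(\lambda)-p\hat\Theta_1}{(2p\hat\Theta_2)^{1/2}},$$
where $p\hat\Theta_1=nh_1/(1-h_1)$ and $p\hat\Theta_2=n(h_2-h_1^2)/(1-h_1)^4$.

Choose $K\ge3$. After discarding fewer than $K$ observations from each sample, assume $n_a=Km_a$. Split each sample, independently of the data, into $K$ *cells* of size $m_a$. *Fold* $k$ consists of the $k$th cell of each sample. Let $D_k$ be the difference of its two cell means, and let $V_k$ be the sum of its two within-cell scatter matrices, divided by $\nu$. Define
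$$R_{kl}(\lambda)=\Big(\sum_{r\ne k,l}V_r+\lambda I\Big)^{-1},\qquad T_{kl}(\lambda)=D_k^TR_{kl}(\lambda)D_l,$$
and the *cross-fitted RHT statistic*
$$\hat T(\lambda)=\frac{\sum_{k<l}T_{kl}(\lambda)}{\{\sum_{k<l}T_{kl}(\lambda)^2\}^{1/2}}.$$
The process is set to zero if the denominator vanishes somewhere on the range of $\lambda$ considered.

We use the following conditions.

**A1.** $n_*\to\infty$ and $\Sigma_1+\Sigma_2\neq0$.

**A2.** There is a function $\omega$, not depending on $n$, with $\omega(t)\to0$ as $t\to\infty$, such that
$$\mathbb E\big[(v^T\varepsilon_{a1})^2\,\mathbf 1\{|v^T\varepsilon_{a1}|>t\}\big]\le\omega(t)\qquad\text{whenever }v^T\Sigma_av=1,\ a=1,2.$$

**A3.** All ridge parameters are at least $\underline\lambda_n>0$, where for some constant $b\ge1$,
$$\operatorname{tr}\{\Sigma_a(n_a\Sigma_a+b\nu\underline\lambda_nI)^{-1}\}\le\epsilon_0,\qquad a=1,2.$$
The constant $\epsilon_0>0$ depends only on $\omega$ and is fixed in Lemma A.2.

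Condition A2 holds if the standardized projections have a bounded moment of some order above two. By Lemma A.1, it also holds for linear images of i.i.d. components from any fixed law with finite variance.

Condition A3 restricts only the tuning parameter. For all populations and every $c>0$, it holds with
$$\underline\lambda_n=c\operatorname{tr}(\Sigma_1+\Sigma_2)/n. \tag{2.1}$$
In particular, it admits every fixed $\lambda>0$ in the setting of LAPPW. If $p\le\epsilon_0n_*$, it admits all positive ridge parameters.

### 2.2 Asymptotic distribution and power

Write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Put
$$\Lambda=\frac{n_1\Sigma_1+n_2\Sigma_2}{\nu}+\lambda I,\quad B_0=\Lambda^{-1/2}\Omega\Lambda^{-1/2},\quad B=\Lambda^{-1/2}(\Omega+\mu\mu^T)\Lambda^{-1/2},\quad \sigma=\|B\|_F.$$
An alternative is *local* at $\lambda_n$ if $\mu^T\Lambda^{-1}\mu=O(\|B_0\|_F)$ for $\lambda=\lambda_n$. This includes $H_0$.

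Our benchmark is RHT with a Gaussian mean difference and exact standardization. For $G\sim\mathcal N(\mu,\Omega)$ independent of the data, let
$$T^*(\lambda)=\frac{G^TR(\lambda)G-\operatorname{tr}A(\lambda)}{\sqrt2\,\|A(\lambda)\|_F},\qquad A(\lambda)=\Omega^{1/2}R(\lambda)\Omega^{1/2}.$$
Let $d_{BL}$ denote the bounded Lipschitz distance between laws.

**Theorem 2.1.** *Assume A1–A3, $K\to\infty$ and $K^2=o(n_*)$. Let $\lambda_n\ge\underline\lambda_n$, let $\mu$ be local at $\lambda_n$, and fix $\bar t>1$.*

*(a) The processes $t\mapsto\hat T(t\lambda_n)$ and $t\mapsto T^*(t\lambda_n)$ are tight in $C[1,\bar t]$, and their $d_{BL}$ distance tends to zero.*

*(b) If $\|B_0\|/\|B_0\|_F\to0$ at $\lambda_n$, then $T^*$ may be replaced by a process that, given the data, is Gaussian with mean and covariance*
$$\delta_n(\lambda)=\frac{\mu^TR(\lambda)\mu}{\sqrt2\,\|A(\lambda)\|_F},\qquad \Gamma_n(\lambda,\lambda')=\frac{\operatorname{tr}\{A(\lambda)A(\lambda')\}}{\|A(\lambda)\|_F\|A(\lambda')\|_F}.$$

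*(c) Under $H_0$, $\hat T(\lambda_n)\Rightarrow\mathcal N(0,1)$ if and only if $\|B_0\|/\|B_0\|_F\to0$.*

The proof rests on an invariance principle for a fixed number of folds. Let $G_1,\dots,G_K$ be independent Gaussian vectors with the mean and covariance of $D_1$, independent of the data. Put $T^*_{kl}(\lambda)=G_k^TR_{kl}(\lambda)G_l$.

**Theorem 2.2.** *Assume A1–A3 and fix $K\ge3$ and $J\ge1$. For arbitrary sequences $\mu$ and $\lambda_1,\dots,\lambda_J\ge\underline\lambda_n$, the arrays*
$$\big(T_{kl}(\lambda_j)/\sigma(\lambda_j)\big)_{k<l,\;j\le J}\qquad\text{and}\qquad\big(T^*_{kl}(\lambda_j)/\sigma(\lambda_j)\big)_{k<l,\;j\le J}$$
*are tight, and their $d_{BL}$ distance tends to zero.*

The $\lambda_j$ may have different orders of magnitude. Since the sequences are arbitrary, the convergence is uniform over all models satisfying A2 and A3 with given $\omega$ and $b$.

### 2.3 Relation to RHT

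**Corollary 2.1.** *Assume the model of Theorem 5.1 of LAPPW, with the same component law in both samples, $p/n\to\gamma$ and $n_1/n\to\kappa$. Let $K\to\infty$ with $K^3=o(n)$.*

*(a) Under $H_0$, $\hat T(\lambda)-T_{n,p}(\lambda)\to0$ in probability, uniformly on compact subsets of $(0,\infty)$.*

*(b) Under the alternatives of their Theorem 2.1, and in their notation,*
$$\mathbb P\{\hat T(\lambda)>\xi_\alpha\}\to\Phi\Big(-\xi_\alpha+\kappa(1-\kappa)\frac{q(\lambda,\gamma)}{\{2\gamma\Theta_2(\lambda,\gamma)\}^{1/2}}\Big).$$

This is the power function of RHT, so cross-fitting has no first-order cost.

## 3. Adaptable test and calibration of Type I error

**Algorithm 3.1.** Choose ridge parameters $\hat\lambda_1,\dots,\hat\lambda_J$.

1. For each $\eta\in\{-1,1\}^K$, compute $U_j^\eta=\sum_{k<l}\eta_k\eta_lT_{kl}(\hat\lambda_j)$.
2. Put $\pi_j(\eta)=2^{-K}\#\{\eta':U_j^{\eta'}\ge U_j^\eta\}$ and $\pi(\eta)=\min_j\pi_j(\eta)$.
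3. Reject $H_0$ if $2^{-K}\#\{\eta:\pi(\eta)\le\pi(1,\dots,1)\}\le\alpha$.

**Theorem 3.1.** *Assume A1–A3, and suppose $\hat\lambda_j/\lambda_j\to1$ in probability for deterministic sequences $\lambda_j\ge\underline\lambda_n$.*

*(a) For fixed $K\ge3$, every limit point of the null rejection probability lies in $[\alpha-J2^{1-K},\alpha]$. For Gaussian samples and deterministic ridge parameters, the level is at most $\alpha$ in finite samples.*

*(b) Under the conditions of Theorem 2.1(b), suppose that $\lambda_j\in[\lambda_n,\bar t\lambda_n]$, and that $\delta_n(\lambda_j)$ and $\Gamma_n(\lambda_i,\lambda_j)$ converge in probability to constants $\delta_j$ and $\Gamma_{ij}$. Then the rejection probability tends to*
$$\mathbb P\{\max_j(Z_j+\delta_j)>c_\alpha\},$$
*where $Z\sim\mathcal N(0,\Gamma)$ and $c_\alpha$ is the $1-\alpha$ quantile of $\max_jZ_j$.*

**Remark 3.1.** Let $\hat\Sigma_a$ be the sample covariance matrices. By Lemma A.1 and the weak law for uniformly integrable arrays, $\operatorname{tr}(\hat\Sigma_1+\hat\Sigma_2)$ is ratio-consistent. In view of (2.1), the choice $\hat\lambda_j=c_j\operatorname{tr}(\hat\Sigma_1+\hat\Sigma_2)/n$, with constants $c_j>0$, makes the test in (a) valid under A1 and A2 alone.

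## 4. Necessity of the modification and of the conditions

The original standardization fails under unequal covariances, even in a balanced design.

**Proposition 4.1.** *Let the samples be Gaussian, with $n_1=n_2$, $p/n\to\gamma\in(0,\infty)$ and $\Sigma_a=\tau_aI$ for distinct constants $\tau_1,\tau_2>0$. Under $H_0$, $T_{n,p}(\lambda)\to\infty$ in probability for every $\lambda>0$.*

For classes of populations closed under one-dimensional projections, A2 is necessary as well as sufficient for Theorem 2.2.

**Proposition 4.2.** *Consider any family of standardized laws on $\mathbb R$ whose squares are not uniformly integrable. It contains a sequence of error laws for which the conclusion of Theorem 2.2 fails, with $p=1$, $\mu=0$, $n_1=n_2$ and $\lambda=n$.*

One might hope that Theorem 2.2 holds for all positive ridge parameters. It does not.

**Proposition 4.3.** *There are null models satisfying A1 and A2, and numbers $\lambda_n>0$, such that for $K=3$ the arrays $(m_1\lambda_nT_{kl}(\lambda_n))$ and $(m_1\lambda_nT^*_{kl}(\lambda_n))$ converge to different laws.*

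## 5. Discussion

After cross-fitting, the limit theory of RHT needs no restriction on dimension, covariance structure or sample size ratio. Some questions remain. Proposition 4.3 shows that A3 cannot be deleted, but it does not identify the weakest lower bound on $\lambda$. Theorem 2.1 treats intervals with a bounded ratio of endpoints, and we do not claim that $K^2=o(n_*)$ is necessary. We give no convergence rates and no numerical study.

## 6. Proofs of the main results

The symbol $\chi$ denotes a nonnegative variable from a uniformly integrable family that does not depend on $n$ or on the observation considered. Like the constants $C$ and $c$, it may change from line to line. Dependence on $K$ is allowed only when $K$ is fixed.

For an error $\varepsilon$ of sample $a$, put $y=(\nu\Lambda)^{-1/2}\varepsilon$ and $C_a=\operatorname{Cov}(y)$. Also put
$$s_k=\Lambda^{-1/2}D_k,\qquad M_{kl}=\Lambda^{1/2}R_{kl}\Lambda^{1/2},\qquad M^\circ=\Lambda^{1/2}R\Lambda^{1/2},$$
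so that $T_{kl}=s_k^TM_{kl}s_l$. The definitions and A3 give
$$\|C_a\|\le1/n_a,\qquad \operatorname{tr}C_a\le b\epsilon_0,\qquad \sigma\ge(\nu/n_a)\|C_a\|_F. \tag{6.1}$$

The matrix $A$ has the spectrum of $B_0^{1/2}M^\circ B_0^{1/2}$, and
$$\frac{\|A\|_F}{\|B_0\|_F},\quad \frac{\|A\|}{\|B_0\|}\quad\text{and their reciprocals are }O_P(1). \tag{6.2}$$
The upper bounds follow from Lemma A.2. For the lower bounds, let $x$ be a leading unit eigenvector of $B_0$. By Cauchy–Schwarz,
$$\|A\|_F\ge\frac{\operatorname{tr}(B_0^2M^\circ)}{\|B_0\|_F}\ge\frac{\|B_0\|_F^3}{\operatorname{tr}\{B_0^2(M^\circ)^{-1}\}},\qquad \|A\|\ge\frac{\|B_0\|}{x^T(M^\circ)^{-1}x}.$$
Now use $\mathbb E(M^\circ)^{-1}\preceq I$ and Markov's inequality.

### 6.1 Proof of Theorem 2.2

The proof uses only $Km_a/n_a\to1$, so a vanishing proportion of each sample may lie outside all folds. We need this extension in Section 6.2.

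**Step 1: the replacement scheme.** Give each error $\varepsilon$ an independent centered Gaussian copy $\varepsilon^g$ with the same covariance. We replace errors by their copies, one at a time, in the vectors $D_k$ only. The matrices are always computed from the original data. At every stage $s_k$, $s_l$ and $M_{kl}$ are independent, and $\Xi=\mathbb Es_ks_k^T\preceq CB$ does not change.

Split every cell into two halves. First replace the errors in all first halves, then those in all second halves. In each phase, let $\mathcal G_{kl}$ be the event of Lemma A.2 for pairs taken from the *other* halves of the cells outside folds $k$ and $l$. Eventually there are at least $n_a/13$ such pairs in sample $a$.

The event $\mathcal G_{kl}$ is independent of folds $k,l$ and of the error being replaced. On it, $M_{kl}$ has bounded norm, even after deletion of that observation. All bounds for a coordinate $(k,l)$ below are understood on $\mathcal G_{kl}$. In particular, the coordinates have bounded second moments there, which proves tightness.

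Let $f$ be bounded, with three bounded derivatives, and let $\mathcal G=\bigcap\mathcal G_{kl}$. Inserting $\mathbf 1_{\mathcal G}$ for a whole phase costs $o(1)$. It therefore suffices to show that one replacement in sample $a$ changes $\mathbb E[\mathbf 1_{\mathcal G}f]$ by $o(1/n_a)$, along any sequence of choices of the observation.

**Step 2: the two increments.** Let the error $\varepsilon$ belong to sample $a$ and fold $r$. Let $\mathcal F$ be generated by all other errors and their copies. Before and after the replacement, the array equals
$$\mathbf T^0+n_a^{-1/2}\{\boldsymbol\psi(\varepsilon)+\boldsymbol\zeta(\varepsilon)\}\qquad\text{and}\qquad\mathbf T^0+n_a^{-1/2}\{\boldsymbol\psi(\varepsilon)+\boldsymbol\zeta(\varepsilon^g)\}.$$
Here $\mathbf T^0$ is $\mathcal F$-measurable. It is obtained by deleting the observation from $V_r$ and setting its error to zero in $D_r$.

The map $\boldsymbol\zeta$ is linear. Its nonzero coordinates are those of the pairs $(r,l)$:
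$$\zeta=\pm\sqrt{n_a\nu}\;y^TM_{rl}s_l/(m_a\sigma).$$
By Lemma A.1 and (6.1), for both $\varepsilon$ and $\varepsilon^g$,
$$\zeta^2\le\chi\,\frac{\nu\|C_a\|_F}{n_a\sigma}\le\chi. \tag{6.3}$$

The nonzero coordinates of $\boldsymbol\psi$ are those with $r\notin\{k,l\}$. Let $M$ be $M_{kl}$ with the observation deleted, and let $\bar y$ be the mean of the other normalized errors in its cell. Put
$$v=(1-1/m_a)^{1/2}(y-\bar y),\qquad w=\frac{Mv}{(1+v^TMv)^{1/2}},\qquad e=\frac{w^TBw}{\sigma}.$$
The Sherman–Morrison formula gives $M_{kl}=M-ww^T$. Hence
$$\psi=-\sqrt{n_a}\,(s_k^Tw)(s_l^Tw)/\sigma.$$

We have $\|w\|^2\le\|M\|\le C$ and $\|\bar y\|^2\le\chi/n_a$. Since $y$ is independent of $M$, Lemma A.1 and (6.1) give
$$e^2\le\frac{\|w\|^2\|Bw\|^2}{\sigma^2}\le\frac{C\|BMy\|^2}{\sigma^2}+C\|\bar y\|^2\le\frac{\chi}{n_a}, \tag{6.4}$$
$$e\le\frac{v^TMBMv}{\sigma}\le\chi\|C_a\|_F+\frac{\chi}{n_a}. \tag{6.5}$$
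Conditionally on $w$, we have $\psi^2\le\chi\,n_ae^2$. Thus $\psi^2$ is uniformly integrable, by (6.4) and Lemma A.1(c).

Expand $f$ to second order at $\mathbf T^0$. For an increment $x$, the remainder is at most $C|x|^2\min(1,|x|)$, so its expectation is $o(1/n_a)$. Terms containing only $\boldsymbol\psi$ agree in the two expansions. Terms containing only $\boldsymbol\zeta$ have equal conditional means. Also $\mathbb E\{\psi\,\zeta(\varepsilon^g)\mid\mathcal F\}=0$. It remains to prove, for any two coordinates,
$$\mathbb E\big[\mathbf 1_{\mathcal G}\,|\mathbb E\{\psi\,\zeta(\varepsilon)\mid\mathcal F\}|\big]\to0. \tag{6.6}$$

**Step 3: reduction to $O(n_a)$ directions.** Let $\psi$ use the ridge $\lambda$ and $\zeta$ the ridge $\lambda'$. Put $\lambda_*=\min(\lambda,\lambda')$ and $\rho_n=\sqrt{n_a}\,\|C_a(\lambda_*)\|_F$. The norm $\|C_a(\lambda)\|_F$ decreases in $\lambda$. If $\rho_n\to0$, then (6.5) and uniform integrability give $\psi\to0$ in $L^2$, and (6.6) follows. Passing to subsequences, we may assume $\rho_n\ge\rho>0$.

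Fix a large $L$. Let $\Pi$ project onto the leading $d=\min(p,\lceil Ln_a\rceil)$ eigenvectors of $\Sigma_a$, and write
$$\zeta=\zeta(\Pi\varepsilon)+\zeta(\varepsilon-\Pi\varepsilon)=\zeta_1+\zeta_2.$$
Let $x_1\ge x_2\ge\cdots$ be the eigenvalues of $n_a\Sigma_a/(\nu\lambda_*)$. By A3, $\sum_jx_j/(1+x_j)\le b\epsilon_0n_a$. For large $L$, this implies $x_j\le C/L$ for $j>d$ and $\sum_{j>d}x_j^2\le Cn_a/L$.

At the ridge $\lambda'$, the normalized covariance of $\varepsilon-\Pi\varepsilon$ therefore has Frobenius norm at most
$$\frac{\|\Sigma_a(I-\Pi)\|_F}{\nu\lambda'}\le\frac{\lambda_*}{\lambda'}\frac{C}{\sqrt{Ln_a}}.$$
On the other hand, $\Lambda(\lambda')\preceq(\lambda'/\lambda_*)\Lambda(\lambda_*)$ gives $\|C_a(\lambda')\|_F\ge(\lambda_*/\lambda')\rho/\sqrt{n_a}$. Repeating (6.3) for $\zeta_2$, we obtain
$$\mathbb E\zeta_2^2\le C/(\rho\sqrt L). \tag{6.7}$$

**Step 4: decorrelation in these directions.** Let $z$ be the vector of standardized principal coordinates of $\Pi\varepsilon$, omitting those with zero variance. Then $\zeta_1=h^Tz$, where $h$ is $\mathcal F$-measurable and $\mathbb E\|h\|^2=\mathbb E\zeta_1^2\le C$.

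Fix $t$ and put $\mathcal A=\{n_ae^2\le t,\ n_a\|\bar y\|^2\le t\}$. Its complement has probability at most $C/t$. Hence $\mathbb E\psi^2\mathbf 1_{\mathcal A^c}\to0$ as $t\to\infty$, uniformly in $n$.

Let $g=\mathbb E(\psi\mathbf 1_{\mathcal A}z\mid\mathcal F)$. Mark with a tilde the quantities built from an independent copy of $\varepsilon$ with the same law, and put $\varrho=w^T\Xi\tilde w/\sigma$. Integrating first over $s_k$ and $s_l$ gives
$$\mathbb E\|g\|^2=n_a\mathbb E\big[\mathbf 1_{\mathcal A\cap\tilde{\mathcal A}}\,\varrho^2\,z^T\tilde z\big]\le n_a\sqrt d\,\big(\mathbb E\,\mathbf 1_{\mathcal A\cap\tilde{\mathcal A}}\,\varrho^4\big)^{1/2}. \tag{6.8}$$

We bound $\varrho$ in two ways on $\mathcal A\cap\tilde{\mathcal A}$. First, Cauchy–Schwarz gives $n_a\varrho^2\le Cn_ae\tilde e\le Ct$. Second, $|\varrho|\le|v^TH\tilde v|$ with $H=M\Xi M/\sigma$ and $\|H\|_F\le C$. By Lemma A.1,
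$$(y^TH\tilde y)^2\le\frac{\chi}{n_a^2},\qquad (y^TH\bar y)^2\le\frac{t\chi}{n_a^2},\qquad(\bar y^TH\bar y)^2\le\frac{Ct^2}{n_a^2}.$$
So $n_a^2\varrho^2$ is uniformly integrable, while $n_a\varrho^2$ is bounded and tends to zero in probability. Their product $n_a^3\varrho^4$ thus has mean tending to zero. Since $d=O(n_a)$, (6.8) gives $\mathbb E\|g\|^2\to0$.

The left side of (6.6) is at most
$$\mathbb E\|h\|\|g\|+C(\mathbb E\psi^2\mathbf 1_{\mathcal A^c})^{1/2}+C(\mathbb E\zeta_2^2)^{1/2}.$$
Let $n\to\infty$, and then $t,L\to\infty$, using (6.7). This proves (6.6) and the theorem. ∎

### 6.2 Proof of Theorem 2.1

Use $\Lambda$, $B$ and $\sigma$ at $\lambda_n$ for the whole interval. Locality gives $\sigma\asymp\|B_0\|_F$. Multiply every inverse by the indicator of its event from Lemma A.2. This matters only with probability $O(K^2e^{-cn_*})$.

Write $\operatorname{av}$ for the average over ordered pairs of distinct indices, and set
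$$U=\operatorname{av}T_{kl},\qquad \hat\sigma=K^{-1}(\operatorname{av}T_{kl}^2)^{1/2}.$$
Then $\hat T=(1-1/K)^{1/2}U/(\sqrt2\,\hat\sigma)$.

**Tightness.** The matrices $M_{kl}(t\lambda_n)$ are bounded and Lipschitz in $t$ in operator norm. Lemma A.4 gives
$$\mathbb EU^2\le C\sigma^2,\qquad \mathbb E\{U(t\lambda_n)-U(t'\lambda_n)\}^2\le C\sigma^2|t-t'|^{3/2}.$$
By Kolmogorov's criterion, $U/\sigma$ is tight. The processes $\hat\sigma/\sigma$, $\|A\|_F/\sigma$ and $(G^TRG-\operatorname{tr}A)/\sigma$ have bounded second moments and mean squared increments $O(|t-t'|^2)$. They are therefore tight too.

**The numerator.** Fix $N\ge8$. Group the folds into $N$ blocks of $q$ folds each, with $Nq/K\to1$. If $k$ and $l$ lie in different blocks, let $\bar M_{kl}$ be the normalized ridge inverse built from the $V_r$ in the other $N-2$ blocks. For all remaining pairs, whose proportion is $1/N+o(1)$, put $\bar M_{kl}=0$. Lemma A.3 gives
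$$\operatorname{av}\mathbb E\|(M_{kl}-\bar M_{kl})B\|_F^2\le\{C/N+o(1)\}\sigma^2. \tag{6.9}$$
By Lemma A.4, $U$ is within $\{CN^{-3/8}+o(1)\}\sigma$ of $\operatorname{av}s_k^T\bar M_{kl}s_l$ in $L^2$.

The latter is $(1+o(1))N^{-2}$ times a sum of $N(N-1)$ bilinear forms in block means. By the first bound of Lemma A.3, changing the centering in its matrices from cells to blocks costs $o_P(\sigma)$. The forms are then the statistics of Theorem 2.2, with the blocks as folds.

For finitely many ridge values, we may therefore replace the block mean differences by independent $G_i\sim\mathcal N(\mu,(K/q)\Omega)$. Next replace all inverses by $R$. Conditionally on the data, (A.2) applies with constant matrices. By Lemma A.3, the cost in $L^2$ is at most $\{CN^{-1/2}+o(1)\}\sigma$. Finally,
$$\frac{\sum_{i\ne j}G_i^TRG_j}{N(N-1)}=\bar G^TR\bar G-\frac{\sum_i(G_i-\bar G)^TR(G_i-\bar G)}{N(N-1)}.$$
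The subtracted term has conditional mean $\operatorname{tr}(R\operatorname{Cov}\bar G)$ and conditional variance $O(\sigma^2/N)$. Moreover $\bar G\sim\mathcal N(\mu,(1+o(1))\Omega)$. Letting $n\to\infty$ and then $N\to\infty$ shows that $U/\sigma$ and $(G^TRG-\operatorname{tr}A)/\sigma$ have the same subsequential finite-dimensional limits.

**The denominator.** By (6.9) and Minkowski's inequality, replacing $M_{kl}$ by $\bar M_{kl}$ changes $\hat\sigma$ by at most $\{CN^{-1/2}+o(1)\}\sigma$ in $L^2$.

Fix two blocks and condition on their matrix $\bar M$. The average of $(s_k^T\bar Ms_l)^2/K^2$ over these blocks is a two-sample U-statistic with kernel at most $\chi\sigma^2$. Since $q\to\infty$, truncation and Chebyshev's inequality show that it equals its conditional mean up to $o_P(\sigma^2)$. That mean is $\operatorname{tr}\{(B_0\bar M)^2\}+O(\sigma^2/K)$. Apply Lemma A.3 and let $N\to\infty$ to get
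$$\hat\sigma=\|A\|_F+o_P(\sigma). \tag{6.10}$$

We also need $\|A\|_F/\sigma$ to be asymptotically deterministic. Let $M$ be built from all the $V_r$, and let $M_{-r}$ omit $V_r$. Put $F=\operatorname{tr}\{(B_0M)^2\}$, and define $F_{-r}$ likewise. Lemma A.3 gives $F=\|A\|_F^2+o_P(\sigma^2)$. When $\|M_{-r}\|\le C$,
$$0\le F_{-r}-F\le C\operatorname{tr}\{B_0^2(M_{-r}-M)\}\le C\sum_{i\in\text{fold }r}\|B_0M_{-r}y_i\|^2\le\chi\sigma^2/K.$$
The difference is also at most $C\sigma^2$. The Efron–Stein inequality yields
$$\operatorname{Var}(F)/\sigma^4\le K\,\mathbb E\{\min(C,\chi/K)^2\}+CKe^{-cn_*}\to0.$$
By tightness and (6.2), along subsequences both denominators, divided by $\sigma$, converge uniformly to the same positive deterministic function. Slutsky's lemma proves (a).

**Parts (b) and (c).** If $\|B_0\|/\|B_0\|_F\to0$, then $\|A\|/\|A\|_F\to0$ in probability by (6.2). The linear term of $G^TRG$ has conditional variance at most $4\|A\|\mu^TR\mu=o_P(\sigma^2)$.

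Any finite linear combination of the standardized quadratic terms has a coefficient matrix with bounded Frobenius norm and vanishing operator norm. Diagonalization and the Lindeberg theorem give (b). The Gaussian process is tight by the same increment bounds as above.

If the ratio does not tend to zero, then under $H_0$,
$$\mathbb E(T^*)^3\ge2\sqrt2\,\mathbb E(\|A\|/\|A\|_F)^3$$
stays away from zero along a subsequence. Since $\mathbb E(T^*)^4\le15$, the limit cannot be standard normal. This proves (c). ∎

### 6.3 Proof of Corollary 2.1

In this model A1–A3 hold, $\|B_0\|=O(1/n)$ and $\|B_0\|_F\asymp n^{-1/2}$. We use the following limits in probability from LAPPW (Section 2, Proposition A.5 and the proof of Theorem 2.1):
$$p^{-1}\operatorname{tr}\{(R\Sigma)^j\}\to\Theta_j,\quad\hat\Theta_j\to\Theta_j\quad(j=1,2),\qquad\sqrt n\,\mu^TR\mu\to q(\lambda,\gamma).$$
Part (b) now follows from Theorem 2.1(b).

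For (a), both processes are tight, so fix $\lambda$ and take $\mu_1=\mu_2=0$. Let $X$ be the $p\times n$ data matrix, with columns $X_i$. Put
$$\tilde R=(XX^T/\nu+\lambda I)^{-1},\qquad P=X^T\tilde RX/\nu,\qquad Q=I-P,\qquad\beta=1+\gamma\Theta_1.$$
Let $u_0=n^{-1/2}(1,\dots,1)^T$, and let $u$ be the unit contrast with $Xu=(n_1n_2/n)^{1/2}(\bar X_1-\bar X_2)$. Woodbury's identity gives
$$(1+\mathrm{RHT}/\nu)^{-1}=u^TQu-(u^TQu_0)^2/u_0^TQu_0.$$

By exchangeability, $\mathbb E(u^TQu_0)^2\le1/(n-1)$. Also $1/u_0^TQu_0\le u_0^TQ^{-1}u_0=O_P(1)$, and $|nh_1-\operatorname{tr}P|\le2$ by interlacing. Since $\mathrm{RHT}/p\to\Theta_1$, we obtain
$$\mathrm{RHT}-p\hat\Theta_1=\{\beta^2+o_P(1)\}\,\nu\,(u^TPu-n^{-1}\operatorname{tr}P)+O_P(1). \tag{6.11}$$
We split $u^TPu-n^{-1}\operatorname{tr}P$ into three parts.

*Diagonal terms.* The weights $u_i^2-1/n$ sum to zero and are $O(1/n)$. Also $P_{11}\to1-1/\beta$ in $L^2$. By exchangeability, $\sum_i(u_i^2-1/n)P_{ii}$ has second moment $o(1/n)$.

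*Distinct indices in one fold.* Let $w_{ij}=u_iu_j$ for such pairs, and $w_{ij}=0$ otherwise. Then
$$\mathbb E\Big(\sum w_{ij}P_{ij}\Big)^2=2c_2\mathbb EP_{12}^2+4c_3\mathbb EP_{12}P_{13}+c_4\mathbb EP_{12}P_{34},$$
where $c_2=\sum w_{ij}^2\le1/K$, $c_3=\sum u_i^4-c_2$ and $2c_2+4c_3+c_4=1$. Since $0\preceq P\preceq I$,
$$\sum_jP_{ij}^2\le1,\qquad\sum_i\Big(\sum_{j\ne i}P_{ij}\Big)^2\le4n,\qquad\Big|\sum_{i\ne j}P_{ij}\Big|\le n.$$
By exchangeability, the three moments are $O(n^{-1})$, $O(n^{-2})$ and $O(n^{-2})$. This part therefore also has second moment $o(1/n)$.

*Indices in different folds $k,l$.* Let $\tilde R_{(ij)}$ and $\tilde R_{kl}$ be $\tilde R$ without observations $i,j$ and without folds $k,l$, respectively. Put $h=X_i^T\tilde R_{(ij)}X_j$ and $\alpha_i=X_i^T\tilde R_{(ij)}X_i/\nu$, and define $\alpha_j$ likewise. Then
$$\nu P_{ij}=h/\{(1+\alpha_i)(1+\alpha_j)-h^2/\nu^2\}.$$
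The denominator is at least one and tends to $\beta^2$, and $h^2/n$ is uniformly integrable. The matrix $\tilde R_{(ij)}-\tilde R_{kl}$ has rank at most $2n/K$ and norm at most $1/\lambda$. Hence
$$a_{ij}=\nu\beta^2P_{ij}-X_i^T\tilde R_{kl}X_j$$
satisfies $\mathbb Ea_{ij}^2=o(n)$.

The law of $(a_{ij})$ is invariant under permutations within folds. On each fold, $u$ has sum zero and squared norm $1/K$. So the sums $\sum_{i\in k,\,j\in l}u_iu_ja_{ij}$, for $k<l$, are orthogonal, with second moments at most $4K^{-2}\mathbb Ea_{ij}^2$. Their total is $o_P(\sqrt n)$.

Substitution in (6.11) gives
$$\mathrm{RHT}-p\hat\Theta_1=\frac{n_1n_2}{nK^2}\sum_{k\ne l}D_k^T\tilde R_{kl}D_l+o_P(\sqrt n).$$
The matrix $R_{kl}-\tilde R_{kl}$ has rank at most $2K$ and bounded norm. Replacing $\tilde R_{kl}$ by $R_{kl}$ thus costs $O_P(K^{3/2})=o_P(\sqrt n)$. By (6.10), $(n_1n_2/n)\hat\sigma=(1+o_P(1))(p\hat\Theta_2)^{1/2}$, which completes the proof. ∎

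### 6.4 Proof of Theorem 3.1

(a) Condition A3 is unaffected by halving $\underline\lambda_n$, after doubling $b$. On the events of Lemma A.2,
$$\mathbb E\int_{1/2}^2\{\partial_tT_{kl}(t\lambda_j)\}^2dt\le C\sigma(\lambda_j)^2.$$
Hence replacing $\hat\lambda_j$ by $\lambda_j$ changes $T_{kl}/\sigma$ by $o_P(1)$.

Under $H_0$, the law of $(T^*_{kl})$ is invariant under multiplication by $(\eta_k\eta_l)$. The decision depends only on the signs of the differences $U_j^\eta-U_j^{\eta'}$. For the starred array and $\eta\ne\pm\eta'$, such a difference is conditionally a Gaussian polynomial of degree two. Its variance is at least $4K^2\|A(\lambda_j)\|_F^2$, because $R_{kl}\succeq R$.

For every such polynomial $Y$, the inequality of Carbery and Wright (2001) states that
$$\mathbb P\{|Y|\le x(\mathbb EY^2)^{1/2}\}\le Cx^{1/2}.$$
With (6.2), this shows that no subsequential limit puts mass on a tie. By Theorem 2.2, the rejection probabilities for the two arrays differ by $o(1)$.

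For the starred array, invariance identifies the rejection probability with the expected proportion of sign changes that lead to rejection. There are $2^{K-1}$ sign vectors up to a global sign. In the absence of ties, each value of $\pi$ is taken by at most $J$ of them. The proportion therefore lies in $[\alpha-J2^{1-K},\alpha]$.

For Gaussian data, the $D_k$ are independent of the $V_r$, so the two arrays have the same law.

(b) Let $\eta,\eta'$ be independent uniform sign vectors. Each of the four values of $(\eta_k,\eta'_k)$ occurs $K/4+o_P(K)$ times. In Section 6.2, take $N$ divisible by four and form $N/4$ blocks inside each class. Lemma A.4 allows signs, and the three resulting sign vectors on the blocks are orthogonal.

That proof then shows that the statistics with signs $1$, $\eta$ and $\eta'$ converge jointly to $(Z+\delta,Z',Z'')$. Here $Z,Z',Z''$ are independent $\mathcal N(0,\Gamma)$ vectors. Tightness permits the use of the $\hat\lambda_j$.

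Thus the conditional mean, given the data, of any bounded continuous function of the sign-changed statistics has vanishing variance. The joint sign-change law consequently tends to $\mathcal N(0,\Gamma)$ in probability. The denominators do not depend on the signs, so the $p$-value in Algorithm 3.1 equals
$$1-F_{\max}\{\max_j\hat T(\lambda_j)\}+o_P(1),$$
where $F_{\max}$ is the continuous distribution function of $\max_jZ_j$. This proves (b). ∎

### 6.5 Proofs of Propositions 4.1–4.3

**Proposition 4.1.** Put $r=n^{-1}\operatorname{tr}R$. It is bounded above, and it is bounded away from zero in probability by Jensen's inequality. Independence of the means and $S_n$ gives
$$1+\mathrm{RHT}/n=\tfrac12\sum_a(1+\tau_ar)+o_P(1).$$
The matrix $\nu S_n$ is a sum of outer products of independent vectors, of which $n_a-1$ have law $\mathcal N(0,\tau_aI)$. Applying the Sherman–Morrison formula to each gives
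$$1-h_1=\tfrac12\sum_a(1+\tau_ar)^{-1}+o_P(1).$$

So $(\mathrm{RHT}-p\hat\Theta_1)/n$ is, up to $o_P(1)$, the arithmetic mean minus the harmonic mean of $1+\tau_1r$ and $1+\tau_2r$. This gap is bounded away from zero. Since $0<p\hat\Theta_2=O_P(n)$, the claim follows. ∎

**Proposition 4.2.** Use the same law in both samples, chosen so that $\mathbb E\varepsilon^2\mathbf 1\{|\varepsilon|>n\}\ge c>0$. With probability at least $1-1/n$, no error exceeds $n$ in absolute value.

With errors truncated at $n$, the $D_k$ are independent and centered, with variance at most $(1-c)K\Omega$. Since $T_{12}/\sigma=(1+o_P(1))D_1D_2/\Omega$, every weak limit of $T_{12}/\sigma$ has second moment at most $(1-c)^2K^2$. The limit of $T^*_{12}/\sigma$ has second moment $K^2$. ∎

**Proposition 4.3.** Let sample 2 be identically zero. Put $m=m_1$ and $d=\lfloor m/2\rfloor$, and take $0<s\le\delta$ and $q=\lceil\delta^{-3}\rceil$. Let $\xi$ be a uniform sign, and let $z_0\in\mathbb R$, $z\in\mathbb R^d$ and $z'\in\mathbb R^q$ be standard Gaussian, all independent. Sample 1 has the law of
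$$X=\big(\xi+s\mathbf 1_{\{\xi=1\}}z_0,\ \ \delta\mathbf 1_{\{\xi=1\}}z,\ \ \delta\mathbf 1_{\{\xi=-1\}}z'\big).$$
This vector is centered. Conditioning on $\xi$ shows that its standardized projections have uniformly bounded fourth moments, so A2 holds.

Fix $n$ and write $\{k,l,r\}=\{1,2,3\}$. As $\lambda\to0$, $\lambda R_{kl}$ tends to the projection $\Pi_r$ onto the vectors $v$ for which $v^TX$ is constant over the sample-1 cell of fold $r$. Let $N_r$ count the observations with $\xi=1$ in that cell, and let $e_1$ be the first coordinate vector.

If $N_r\ge d+2$, the differences of these observations almost surely span the first $d+1$ coordinates. Hence $\Pi_re_1=0$.

If $N_r\le d+1$, seek $v=(1,v_1,v_2)$ with $v^TX=c$ throughout the cell. The equations are
$$\delta v_1^Tz_i-(c-1)=-sz_{0i}\quad(\xi_i=1),\qquad\delta v_2^Tz'_i=c+1\quad(\xi_i=-1).$$
The first system almost surely has full row rank, so it has a solution with $(v_1,c-1)\to0$ as $s\to0$. The minimum-norm solution of the second then satisfies $\|v_2\|^2=O_P(\delta^{-2}q^{-1})=O_P(\delta)$. Thus $\Pi_re_1\to e_1$ in probability as $s\to0$ and then $\delta\to0$.

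Write $D_k=\bar\xi_ke_1+b_k$. Given the signs, the $b_k$ are independent centered Gaussian vectors with covariance at most $\delta^2I$. Therefore
$$\mathbb E(e_1^T\Pi_rb_k)^2\le\delta^2,\qquad\mathbb E(b_k^T\Pi_rb_l)^2\le\delta^4(1+d+q),$$
and both bounds vanish with $\delta$. For each $n$, we can thus choose $\delta$, then $s$, and then $\lambda_n$ so small that
$$m\lambda_nT_{kl}=m\bar\xi_k\bar\xi_l\mathbf 1\{N_r\le d+1\}+o_P(1).$$
The same choices can be made to give the corresponding expansion of $T^*_{kl}$, with $e_1^TG_k$ in place of $\bar\xi_k$.

By the central limit theorem, the two limits are
$$\big(g_kg_l\mathbf 1\{g_r\le0\}\big)_{k<l}\qquad\text{and}\qquad\big(g'_kg'_l\mathbf 1\{g_r\le0\}\big)_{k<l},$$
where the six variables are independent standard normal. All three coordinates are positive with probability $1/8$ under the first law and $1/32$ under the second. ∎

## Appendix

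### Technical tools

Call a random vector $y$ *regular* if $(v^Ty)^2\le\chi\,\mathbb E(v^Ty)^2$ for every $v$, with all these $\chi$ in one uniformly integrable family.

**Lemma A.1.** *(a) Linear images of regular vectors are regular. A constant plus a sum of independent, centered, uniformly regular vectors is regular.*

*(b) If $y$ is regular and $H\succeq0$, then $y^THy\le\chi\,\mathbb Ey^THy$. If $y,y'$ are independent and regular, then $(y^THy')^2\le\chi\,\mathbb E(y^THy')^2$ for every matrix $H$.*

*(c) Suppose $\chi_1$ is uniformly integrable and measurable with respect to a $\sigma$-field, given which the laws of $\chi_2$ lie in a fixed uniformly integrable family. Then $\chi_1\chi_2$ is uniformly integrable.*

*Proof.* For sums in (a), truncate each standardized projection at $t$ and center both parts. In a sum of unit variance, the truncated parts have fourth moment at most $3+4t^2$. The remaining parts have variance tending to zero uniformly as $t\to\infty$. The other assertions in (a) are immediate.

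Part (c) follows from $\{\chi_1\chi_2>t^2\}\subset\{\chi_1>t\}\cup\{\chi_2>t\}$.

For (b), diagonalize $H$ and use the fact that convex combinations preserve uniform integrability. For the bilinear form, condition on $y'$ and apply the first bound and (c). ∎

The next lemma uses the small-ball method of Koltchinskii and Mendelson (2015).

**Lemma A.2.** *Assume A2 and A3. Choose at least $n_a/13$ disjoint pairs from each sample $a$, and let $\tilde V=(2\nu)^{-1}\sum(X-X')(X-X')^T$, summed over all pairs. With probability at least $1-2e^{-cn_*}$,*
$$\tilde V+\lambda I\succeq c\,\Lambda(\lambda)\qquad\text{for all }\lambda\ge\underline\lambda_n.$$

Normalized pair differences are orthonormal contrasts. So if each pair lies in a cell, the within-cell scatter divided by $\nu$ dominates $\tilde V$. On the event of the lemma, its normalized ridge inverse has norm at most $1/c$.

*Proof.* Fix $a$, and let $Y_1,\dots,Y_h$ be the pair differences divided by $\sqrt2$. By Lemma A.1 there is a $t$, depending only on $\omega$, such that $\phi(x)=\min(x^2,t^2)$ satisfies $\mathbb E\phi(v^TY_1)\ge1/2$ whenever $v^T\Sigma_av=1$. Put
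$$\mathcal V=\{v:v^T\Sigma_av=1,\ b\nu\underline\lambda_n\|v\|^2\le n_a\}.$$
On $\mathcal V$ we have $v^T(n_a\Sigma_a+b\nu\underline\lambda_nI)v\le2n_a$. Symmetrization, the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) and Cauchy–Schwarz give
$$\mathbb E\sup_{v\in\mathcal V}\Big|\frac1h\sum_j\phi(v^TY_j)-\mathbb E\phi(v^TY_1)\Big|\le8t\Big(\frac{2n_a\epsilon_0}{h}\Big)^{1/2}\le8t\sqrt{26\epsilon_0}.$$
Fix $\epsilon_0$ so that the last expression equals $1/8$.

By the bounded differences inequality, $h^{-1}\sum_j(v^TY_j)^2\ge1/4$ on $\mathcal V$ with probability at least $1-e^{-cn_a}$. Considering also the vectors outside $\mathcal V$, we get
$$52\sum_jY_jY_j^T+b\nu\underline\lambda_nI\succeq n_a\Sigma_a.$$
Add these inequalities for $a=1,2$. ∎

In the last two lemmas, $\Lambda$, $B$ and $\sigma$ are evaluated at some $\lambda_n\ge\underline\lambda_n$, and the inverses use any $\lambda\ge\lambda_n$.

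**Lemma A.3.** *Consider at most $2K$ disjoint cells, each inside one sample and of size at least two. Suppose they cover all but a proportion $\theta\le1/2$ of each sample. Let $M$ and $M'$ be the normalized ridge inverses built from the covered observations, with centering within cells and within samples, respectively, and with divisor $\nu$. Let $\mathcal G$ be the event of Lemma A.2 for pairs inside these cells. Then*
$$\mathbb E\mathbf 1_{\mathcal G}\|(M-M')B\|_F^2\le CKn_*^{-1/2}\sigma^2,\qquad\mathbb E\mathbf 1_{\mathcal G}\|(M'-M^\circ)B\|_F^2\le C\theta\sigma^2.$$

*Proof.* On $\mathcal G$ we have $M^\circ\preceq M'\preceq M\preceq CI$. Let the columns of $Y$ be the normalized covered observations, centered within samples. Then
$$M-M'=MYHH^TY^TM',$$
where $H$ has at most $2K$ orthonormal columns, each a contrast within one sample. By (6.1), $\mathbb E\|YH\|_F^2\le CK$.

The event $\mathcal G'=\{\|M'\|\le C\}$ contains $\mathcal G$ and is invariant under permutations of covered observations within a sample. Exchangeability and $M'YY^TM'\preceq M'$ give
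$$\mathbb E\mathbf 1_{\mathcal G'}\|H^TY^TM'B\|_F^2\le\frac{CK}{n_*}\,\mathbb E\mathbf 1_{\mathcal G'}\|Y^TM'B\|_F^2\le\frac{CK\sigma^2}{n_*}.$$
Thus $\mathbf 1_{\mathcal G}\|(M-M')B\|_F$ has mean at most $CKn_*^{-1/2}\sigma$. It is also bounded by $C\sigma$, which proves the first inequality.

For an uncovered observation $i$, let $v_i$ be $y_i$ minus the mean of the covered normalized errors in its sample. Scatter is smallest about the sample mean, so
$$0\preceq M'-M^\circ\preceq M'\Big(\sum_iv_iv_i^T\Big)M'.$$
On $\mathcal G$, therefore, $\|(M'-M^\circ)B\|_F^2\le C\sum_i\|BM'v_i\|^2$. As in (6.4), each term from sample $a$ has mean at most $C\sigma^2/n_a$. ∎

The final lemma controls cross-fitted sums uniformly in $K$. Its first step adapts the resolvent-decay idea of Combes and Thomas (1973) to the degree in a Hoeffding decomposition.

For a set $\mathcal I$ of at least $K/2$ folds, let $\mathcal G_{\mathcal I}$ be its event from Lemma A.2, and put
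$$M_{\mathcal I}(\lambda)=\mathbf 1_{\mathcal G_{\mathcal I}}\,\Lambda^{1/2}\Big(\sum_{r\in\mathcal I}V_r+\lambda I\Big)^{-1}\Lambda^{1/2}.$$

**Lemma A.4.** *Let $K=o(n_*)$. Suppose each $\Delta_{kl}=\Delta_{lk}$ is, up to a deterministic sign, one such matrix or a difference of two, built without folds $k$ and $l$. Then*
$$\mathbb E\big(\operatorname{av}s_k^T\Delta_{kl}s_l\big)^2\le C\sigma^{1/2}\big(\operatorname{av}\mathbb E\|\Delta_{kl}B\|_F^2\big)^{3/4}.$$

*Proof.* Write $f=\sum_{\mathcal S}f_{\mathcal S}$ for the Hoeffding decomposition over the independent folds. We first show that, for every unit vector $x$,
$$\sum_{\mathcal S}(|\mathcal S|+2)^8\,\mathbb E\|(M_{\mathcal I}x)_{\mathcal S}\|^2\le C. \tag{A.1}$$

Let $f=M_{\mathcal I}x$. Let $f_d$ be its part of degree $d\ge0$, and let $g$ be its part of degree greater than $d$. Put
$$W_r=\Lambda^{-1/2}V_r\Lambda^{-1/2},\qquad H=\lambda\Lambda^{-1}+\sum_{r\in\mathcal I}W_r,\qquad\mathcal E=\mathbb Eg^THg.$$
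Then $\mathbb EW_r\preceq I/K$. Since $\|f\|\le C$, we have $\|g\|\le C3^K$. Set $\eta=C9^Ke^{-cn_*}$. From $Hf=\mathbf 1_{\mathcal G_{\mathcal I}}x$ and $\mathbb Eg=0$, we get $|\mathbb Eg^THf|\le\eta$.

The function $g$ is orthogonal to every integrable function of at most $d$ folds. If $\mathbb E_r$ integrates out fold $r$, it follows that
$$\mathbb Eg^TH(f-g)=\sum_{r\in\mathcal I}\mathbb E\big[g^TW_r\,\mathbb E_rf_d\big].$$
Since $\mathbb E_rf_d$ is independent of $W_r$, Cauchy–Schwarz bounds this in absolute value by $(\mathcal E\,\mathbb E\|f_d\|^2)^{1/2}$. Hence $\mathcal E\le\mathbb E\|f_d\|^2+2\eta$.

Let $t_d=\mathbb E\|g\|^2$, with $t_{-1}=\mathbb E\|f\|^2$. Since $H\succeq cI$ on $\mathcal G_{\mathcal I}$, we also have $ct_d\le\mathcal E+\eta$. Therefore
$$ct_d\le t_{d-1}-t_d+3\eta,$$
and so $t_d\le C(1+c)^{-d}+C\eta$. Degrees are at most $K$ and $K^9\eta\to0$, which proves (A.1).

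Next we claim that
$$\mathbb E\big(\operatorname{av}s_k^T\Delta_{kl}s_l\big)^2\le C\operatorname{av}\sum_{\mathcal S}(|\mathcal S|+2)^2\,\mathbb E\|(\Delta_{kl})_{\mathcal S}B\|_F^2. \tag{A.2}$$
Write $s_k=\vartheta+s_k^0$, where $\vartheta\vartheta^T\preceq B$, $\mathbb Es_k^0=0$ and $\operatorname{Cov}s_k^0\preceq CKB$. We use $\operatorname{tr}(B\Delta B\Delta)\le\|\Delta B\|_F^2$ for symmetric $\Delta$.

The variable $(s_k^0)^T(\Delta_{kl})_{\mathcal S}\,s_l^0$ is a Hoeffding component indexed by $\mathcal S\cup\{k,l\}$. Its second moment is at most $CK^2\,\mathbb E\|(\Delta_{kl})_{\mathcal S}B\|_F^2$. Each index set arises from at most $(|\mathcal S|+2)^2$ pairs. Orthogonality and Cauchy–Schwarz therefore bound the quadratic part as in (A.2).

The linear part is $2K^{-1}\sum_k(s_k^0)^T\bar\Delta_k\vartheta$, where $\bar\Delta_k$ averages $\Delta_{kl}$ over $l\ne k$. The same argument applies, with $CK$ in place of $CK^2$ and multiplicity $|\mathcal S|+1$. The remaining part is bounded by Jensen's inequality and $(\vartheta^T\Delta\vartheta)^2\le\|\Delta B\|_F^2$. This proves (A.2).

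Finally, apply (A.1) to the columns of $B$, and use Hölder's inequality in (A.2) with exponents $4/3$ and $4$. ∎
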